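\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,mathrsfs,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathscr{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\boldsymbol}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\diam}{diam}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{example}{Example}[section]

\begin{document}

\title[Lagrange multipliers with fractional gradient]{On Lagrange multipliers for variational inequalities with fractional gradient: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rodrigues and Santos proved that the elliptic variational inequality with the constraint $|D^\sigma u|\le g$ on the Riesz fractional gradient ($0<\sigma<1$) has a Lagrange multiplier in the dual of $L^\infty$. We give a short proof of their theorem, under the same hypotheses. A single test function shows that the equation for the multiplier already defines it on a subspace of $L^\infty$, where it is dominated by a weighted essential supremum. Every dominated extension is then a multiplier. Neither a penalisation nor a duality theorem is used. The argument also covers integrable data, and an example with smooth data shows that there may be no integrable multiplier.
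\end{abstract}

\maketitle

\section{Introduction}

The distributional Riesz fractional gradient of order $\sigma\in(0,1)$, or $\sigma$-gradient, was taken by Shieh and Spector \cite{SS} as the basis of a theory of fractional partial differential equations. It is defined by
$$D^\sigma u=D(I_{1-\sigma}*u),\qquad I_{1-\sigma}(x)=\gamma\,|x|^{1-\sigma-N},$$
where $\gamma=\gamma(N,\sigma)>0$ is the normalising constant of the Riesz kernel in $\R^N$. Its Fourier symbol is $i\zeta|\zeta|^{\sigma-1}$, so that $-D^\sigma\cdot D^\sigma=(-\Delta)^\sigma$.

Let $\Omega\subset\R^N$ be a bounded Lipschitz domain. The closure $H^\sigma_0(\Omega)$ of $\C^\infty_0(\Omega)$ in $H^\sigma(\R^N)$ consists of functions vanishing outside $\Omega$, and it is a Hilbert space for the norm $\|D^\sigma v\|_{L^2(\R^N)^N}$ (see \cite{SS}). Given a bounded threshold $g\ge0$, we write
\begin{align*}
\Upsilon^\sigma_\infty(\Omega)&=\big\{v\in H^\sigma_0(\Omega):D^\sigma v\in L^\infty(\R^N)^N\big\},\\
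\K^\sigma_g&=\big\{v\in H^\sigma_0(\Omega):|D^\sigma v|\le g\text{ a.e. in }\R^N\big\}\subset\Upsilon^\sigma_\infty(\Omega).
\end{align*}
For a bounded coercive matrix $A$ and a source $f$, Rodrigues and Santos \cite{RS} studied the variational inequality
\begin{equation}\label{iv}
u\in\K^\sigma_g:\qquad\int_{\R^N}AD^\sigma u\cdot D^\sigma(w-u)\ge\int_\Omega f(w-u),\qquad\forall w\in\K^\sigma_g.
\end{equation}
Their multiplier theorem \cite[Theorem 3.1]{RS} states that, if $g$ is bounded away from zero, there is a pair $(\lambda,u)\in L^\infty(\R^N)'\times\Upsilon^\sigma_\infty(\Omega)$ such that
\begin{subequations}\label{lm}
\begin{align}
\label{lm1}
&\langle\lambda,D^\sigma u\cdot D^\sigma v\rangle+\int_{\R^N}AD^\sigma u\cdot D^\sigma v=\int_\Omega fv,\qquad\forall v\in\Upsilon^\sigma_\infty(\Omega),\\
\label{lm2}
&|D^\sigma u|\le g\ \text{ a.e. in }\R^N,\qquad\lambda\ge0,\qquad\lambda(|D^\sigma u|-g)=0,
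\end{align}
\end{subequations}
and $u$ solves \eqref{iv}. The brackets denote the duality between $L^\infty(\R^N)'$ and $L^\infty(\R^N)$. The last two conditions mean that $\langle\lambda,\varphi\rangle\ge0$ for all bounded $\varphi\ge0$, and that $\langle\lambda,(|D^\sigma u|-g)\varphi\rangle=0$ for all bounded $\varphi$. Our purpose is to give a simpler proof of this theorem.

For $\sigma=1$ the problem goes back to the work of Br\'ezis \cite{Brezis72} on elastoplastic torsion. The proof in \cite{RS} follows the treatment of that case by Azevedo and Santos \cite{AS}. One solves a family of penalised quasilinear equations, estimates the solutions $u^\eps$ and the penalty coefficients $\widehat k_\eps$, recovers the constraint in the limit, and finally identifies the weak$^*$ limit of the product $\widehat k_\eps D^\sigma u^\eps$. Azevedo, Rodrigues and Santos streamlined this scheme and extended it to integrable data \cite{ARS1} and to degenerate operators \cite{ARS2}. It has recently been applied to thick flows \cite{RS26}.

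A second approach, closer to ours, was developed for $\sigma=1$ by Daniele, Giuffr\`e, Maugeri and their collaborators (see \cite{DGMR,G,GM}). It regards the inequality as a convex programme and obtains the multiplier from strong duality. The classical theorem of this kind \cite[\S8.3]{Lu} can be applied to \eqref{iv} as well, since $0$ is a Slater point for the constraint in $L^\infty$. Along that route one separates two convex sets in $\R\times L^\infty$, excludes a vertical hyperplane, obtains a saddle point of a Lagrangian, and differentiates the Lagrangian to reach the equation.

Here we read \eqref{lm1} as the \emph{definition} of $\lambda$ on the functions $D^\sigma u\cdot D^\sigma v$. One inequality, proved in Section \ref{s2} with one test function, shows that the definition is consistent and that $\lambda$ lies below an explicit sublinear functional. In Section \ref{s3} we extend $\lambda$ by the Hahn--Banach theorem, and this same bound gives its continuity, its sign and the complementarity condition. There is no approximating problem and no Lagrangian, and no result of \cite{RS} is used. The underlying ideas are classical: the inequality is a variant of Kolmogorov's criterion for best uniform approximation \cite{K}, and the derivation of multiplier rules from sublinear functionals is developed in general by Simons \cite{Si}. What we contribute is the choice of subspace and majorant, which removes the intermediate steps.

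The proof is complete with Lemma \ref{key} and Theorem \ref{main}. The rest of Section \ref{s3} describes all the multipliers and shows that they need not be functions. Section \ref{s4} treats data in $L^1$ and comments on quasi-variational inequalities.

\section{The variational inequality and a one-sided estimate}\label{s2}

The hypotheses are those of \cite{RS}. The measurable matrix $A:\R^N\to\R^{N\times N}$, which need not be symmetric, and the threshold $g$ satisfy, for some positive constants $a_*$, $a^*$ and $\nu$,
\begin{gather}
\label{aa}
a_*|\xi|^2\le A(x)\xi\cdot\xi,\qquad|A(x)\xi|\le a^*|\xi|\qquad\text{for a.e. }x\text{ and all }\xi\in\R^N,\\
\label{gg}
g\in L^\infty(\R^N),\qquad g\ge\nu\ \text{ a.e. in }\R^N.
\end{gather}
Until Section \ref{s4} we take $f\in L^{2^\#}(\Omega)$, where $2^\#=\frac{2N}{N+2\sigma}$ if $2\sigma<N$, $2^\#$ is any exponent greater than $1$ if $2\sigma=N$, and $2^\#=1$ if $2\sigma>N$. By the Sobolev embedding, $v\mapsto\int_\Omega fv$ is then continuous on $H^\sigma_0(\Omega)$.

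We recall Stampacchia's theorem \cite[Theorem 5.6]{Brezis}: if $a$ is a continuous coercive bilinear form on a Hilbert space $H$, if $K\subset H$ is nonempty, closed and convex, and if $F\in H'$, then exactly one $u\in K$ satisfies $a(u,w-u)\ge F(w-u)$ for all $w\in K$. The set $\K^\sigma_g$ is convex and contains $0$. It is closed because a sequence converging in $L^2$ has a subsequence converging a.e. Hence \eqref{iv} has a unique solution $u$. In terms of the residual
\begin{equation}\label{ell}
\ell(v)=\int_\Omega fv-\int_{\R^N}AD^\sigma u\cdot D^\sigma v,
\end{equation}
which is linear in $v$, the inequality \eqref{iv} reads
\begin{equation}\label{max}
\ell(w)\le\ell(u),\qquad\forall w\in\K^\sigma_g.
\end{equation}
In particular, $\ell(u)\ge\ell(0)=0$.

\begin{lemma}\label{key}
Assume \eqref{gg}. If $u\in\K^\sigma_g$ and a linear form $\ell$ on $\Upsilon^\sigma_\infty(\Omega)$ satisfy \eqref{max}, then
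\begin{equation}\label{est}
\ell(v)\le\ell(u)\,\esssup_{\R^N}\frac{D^\sigma u\cdot D^\sigma v}{g^2},\qquad\forall v\in\Upsilon^\sigma_\infty(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
Call $s$ the essential supremum, which is finite, and fix $r>s$. For $t>0$ with $tr<1$, the function $w=(1-tr)u+tv$ satisfies, a.e. in $\R^N$,
$$\frac{|D^\sigma w|^2}{g^2}\le(1-tr)^2+2t(1-tr)s+\frac{t^2}{\nu^2}\|D^\sigma v\|^2_{L^\infty}=1-2t(r-s)+Ct^2,$$
where $C$ depends neither on $x$ nor on $t$. So $w\in\K^\sigma_g$ for small $t$, and \eqref{max} gives $\ell(v)\le r\,\ell(u)$. Now let $r\downarrow s$.
\end{proof}

\section{Construction of the Lagrange multiplier}\label{s3}

We use the Hahn--Banach theorem in its analytic form \cite[Theorem 1.1]{Brezis}: if $p$ is a sublinear functional on a real vector space, every linear form defined on a subspace and bounded above there by $p$ has a linear extension to the whole space that is bounded above by $p$.

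\begin{thm}\label{main}
Assume \eqref{aa} and \eqref{gg}, and let $f\in L^{2^\#}(\Omega)$. Then problem \eqref{lm} has a solution $(\lambda,u)\in L^\infty(\R^N)'\times\Upsilon^\sigma_\infty(\Omega)$, in which $u$ is the solution of \eqref{iv}.
\end{thm}

\begin{proof}
Let $u$ solve \eqref{iv} and let $\ell$ be given by \eqref{ell}. As $\ell(u)\ge0$, the functional
$$p(\varphi)=\ell(u)\,\esssup_{\R^N}\frac{\varphi}{g^2}$$
is sublinear on $L^\infty(\R^N)$. If $D^\sigma u\cdot D^\sigma v=0$ a.e., then \eqref{est}, applied to $\pm v$, gives $\ell(v)=0$. Therefore
\begin{equation}\label{def}
\langle\lambda,D^\sigma u\cdot D^\sigma v\rangle:=\ell(v),\qquad v\in\Upsilon^\sigma_\infty(\Omega),
\end{equation}
defines a linear form on a subspace of $L^\infty(\R^N)$, and \eqref{est} says that $\lambda\le p$ there. Extend $\lambda$ linearly to $L^\infty(\R^N)$, keeping $\lambda\le p$.

Equation \eqref{lm1} is \eqref{def}. From $\pm\langle\lambda,\varphi\rangle\le p(\pm\varphi)\le\ell(u)\nu^{-2}\|\varphi\|_{L^\infty}$ we get $\lambda\in L^\infty(\R^N)'$. For $\varphi\ge0$ we have $-\langle\lambda,\varphi\rangle\le p(-\varphi)\le0$, so $\lambda\ge0$. Finally, \eqref{def} with $v=u$ gives
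$$\langle\lambda,g^2\rangle\le p(g^2)=\ell(u)=\langle\lambda,|D^\sigma u|^2\rangle.$$
Since $\lambda\ge0$ and $0\le\nu(g-|D^\sigma u|)\le g^2-|D^\sigma u|^2$, it follows that, for every $\varphi\in L^\infty(\R^N)$,
$$\big|\langle\lambda,(|D^\sigma u|-g)\varphi\rangle\big|\le\nu^{-1}\|\varphi\|_{L^\infty}\,\langle\lambda,g^2-|D^\sigma u|^2\rangle\le0.$$
This proves \eqref{lm2}.
\end{proof}

\begin{rem}\label{all}
The construction produces every solution $(\lambda,u)$ of \eqref{lm}. Indeed, for $w\in\K^\sigma_g$ one has, as in \cite{ARS1},
$$\ell(w-u)=\langle\lambda,D^\sigma u\cdot D^\sigma(w-u)\rangle\le\big\langle\lambda,|D^\sigma u|\,(g-|D^\sigma u|)\big\rangle=0,$$
so $u$ is the unique solution of \eqref{iv}. Testing the complementarity condition with $g+|D^\sigma u|$ gives
\begin{equation}\label{mass}
\langle\lambda,g^2\rangle=\langle\lambda,|D^\sigma u|^2\rangle=\ell(u),
\end{equation}
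and then $\lambda\ge0$ implies $\lambda\le p$. Thus the multipliers are exactly the linear extensions of \eqref{def} that lie below $p$.
\end{rem}

\begin{rem}\label{general}
Once $u$ is known, only \eqref{gg}, \eqref{max} and the linearity of $\ell$ and of $D^\sigma$ are used. In particular, $\ell$ need not be continuous on $H^\sigma_0(\Omega)$, and the proof is the same for $\sigma=1$.
\end{rem}

The space $L^\infty(\R^N)'$ cannot be replaced by $L^1(\R^N)$ in Theorem \ref{main}, even for smooth data. The reason is that the constraint may be active at a single point outside $\overline\Omega$.

\begin{example}\label{ex}
Let $A$ be the identity. Take $u\in\C^\infty_0(\Omega)$ with $u\ge0$, $u\not\equiv0$, and a point $x_0$ whose first coordinate exceeds that of every point of $\overline\Omega$. For each $v\in H^\sigma_0(\Omega)$, the field $D^\sigma v$ is continuous near $x_0$, and
$$D^\sigma v(x_0)=\int_\Omega h\,v,\qquad h(y)=-\gamma(N+\sigma-1)\frac{x_0-y}{|x_0-y|^{N+\sigma+1}}.$$
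The first component of $h$ is negative in $\Omega$, so $\xi=D^\sigma u(x_0)\neq0$. Set
$$g(x)=\big(|D^\sigma u(x)|^2+1-e^{-|x-x_0|^2}\big)^{1/2},\qquad f=(-\Delta)^\sigma u+\xi\cdot h.$$
Then $f$ is smooth on $\overline\Omega$, while $g$ is smooth and satisfies \eqref{gg} for some $\nu>0$. Moreover $u\in\K^\sigma_g$ and $\ell(v)=\xi\cdot D^\sigma v(x_0)$. Every $w\in\K^\sigma_g$ has $|D^\sigma w(x_0)|\le g(x_0)=|\xi|$, hence $\ell(w)\le|\xi|^2=\ell(u)$, and $u$ solves \eqref{iv}.

By \eqref{mass}, every multiplier satisfies $\langle\lambda,g^2\rangle=|\xi|^2>0$. On the other hand, $|D^\sigma u|<g$ except at $x_0$, so an integrable $\lambda$ satisfying \eqref{lm2} would vanish a.e. Hence no multiplier belongs to $L^1(\R^N)$.
\end{example}

\begin{rem}
As $L^1(\R^N)$ is weakly sequentially complete, no multiplier in this example is the weak$^*$ limit of a sequence of integrable functions. The limit in the penalisation method must therefore be taken along subnets, as is done in \cite{ARS1,ARS2}.
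\end{rem}

\section{Integrable data and quasi-variational inequalities}\label{s4}

Theorem \ref{main} was extended in \cite[Section 3]{ARS1} to right-hand sides of the form
\begin{equation}\label{F}
F(v)=\int_\Omega fv+\int_{\R^N}\bs f\cdot D^\sigma v,\qquad f\in L^1(\Omega),\quad\bs f\in L^1(\R^N)^N,
\end{equation}
by means of a further weak$^*$ limit of multipliers. By Remark \ref{general}, that limit is not needed: it suffices to solve the variational inequality. We do so by the Cauchy sequence argument of \cite{RS,ARS1}, after proving the following known bound (compare \cite[Section 2]{ARS2}).

\begin{prop}\label{bound}
There is a constant $C=C(N,\sigma,\Omega)$ such that $\|v\|_{L^\infty(\Omega)}\le C\|D^\sigma v\|_{L^\infty}$ for all $v\in\Upsilon^\sigma_\infty(\Omega)$.
\end{prop}

\begin{proof}
Let $k(z)=z/|z|^{N+1-\sigma}$. The fractional fundamental theorem of calculus \cite[Theorem 3.12]{CS} states that, for a constant $c=c(N,\sigma)$ and all $\phi\in\C^\infty_0(\R^N)$ and $x,y\in\R^N$,
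$$\phi(y)-\phi(x)=c\int_{\R^N}\big(k(z-x)-k(z-y)\big)\cdot D^\sigma\phi(z)\,dz.$$
The kernel is locally integrable and is $O(|z|^{\sigma-N-1})$ at infinity. By scaling and rotation, its $L^1$ norm is a constant times $|x-y|^\sigma$. Take $\phi=\rho_\eps*v$, where $\rho_\eps$ is a standard mollifier and $\eps<1$, so that $|D^\sigma\phi|=|\rho_\eps*D^\sigma v|\le\|D^\sigma v\|_{L^\infty}$. If $x\in\Omega$ and $|x-y|=1+\diam\Omega$, then $\phi(y)=0$, and so $|\phi(x)|\le C\|D^\sigma v\|_{L^\infty}$. Let $\eps\to0$.
\end{proof}

\begin{thm}\label{L1}
Assume \eqref{aa} and \eqref{gg}. The conclusion of Theorem \ref{main} remains true when the source term in \eqref{iv} and \eqref{lm1} is replaced by the form $F$ of \eqref{F}.
\end{thm}

\begin{proof}
Approximate $f$ and $\bs f$ in $L^1$ by bounded functions with compact support. The corresponding forms $F_n$ are continuous on $H^\sigma_0(\Omega)$, and Proposition \ref{bound} gives
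$$\delta_n:=\sup_{\K^\sigma_g}|F_n-F|\longrightarrow0.$$
In particular, the restriction of $F$ to $\K^\sigma_g$ is continuous. Let $u_n$ solve \eqref{iv} with source $F_n$. Testing the inequalities for $u_n$ and $u_m$ with each other, we find
$$a_*\|u_n-u_m\|^2_{H^\sigma_0(\Omega)}\le(F_n-F_m)(u_n-u_m)\le2(\delta_n+\delta_m).$$
Hence $u_n$ converges in $H^\sigma_0(\Omega)$ to some $u\in\K^\sigma_g$. Since $F_n(w-u_n)\to F(w-u)$ for every $w\in\K^\sigma_g$, the limit solves \eqref{iv} with source $F$, and it is the only solution by coercivity. The proof of Theorem \ref{main} now applies unchanged to $\ell(v)=F(v)-\int_{\R^N}AD^\sigma u\cdot D^\sigma v$.
\end{proof}

\begin{rem}
In the quasi-variational inequalities of \cite[Section 4]{RS} the threshold $g=G[u]$ depends on the solution and satisfies \eqref{gg}. Any solution $u$ solves \eqref{iv} for this fixed $g$, so the construction above provides a multiplier for it, as was noted in \cite{RS}. The continuous dependence and fixed point theorems of that paper do not rely on the multiplier and are not revisited here.
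\end{rem}

\end{document}
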